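\documentclass[reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,mathrsfs,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\I}{\mathscr{I}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Jump}{Jump}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title[Prescribed jumping coefficients and their cluster points]
{Prescribed jumping coefficients of plurisubharmonic functions and their cluster points}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In this article, we determine which sets of positive numbers are contained in the set of jumping coefficients of some plurisubharmonic function at a point of $\C^n$, $n\geq2$. In particular, the jumping coefficients have order type at most $\omega^n$, and this bound is attained. We also find all cluster points of the jumping coefficients of an arbitrary plurisubharmonic function of two variables, which answers a question of Kim and Seo in that dimension.
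\end{abstract}
\maketitle

\section{Introduction}

\subsection{Prescribing jumping coefficients}
Let $\varphi\not\equiv-\infty$ be a plurisubharmonic (abbr. psh) function near the origin $o\in\C^n$. Its \emph{multiplier ideal sheaf} $\I(\varphi)$ is the coherent sheaf of holomorphic germs $f$ for which $|f|^2e^{-2\varphi}$ is locally integrable (see \cite{De10}). For $f\in\cO_o$, put
$$c_o^f(\varphi)=\sup\{c\geq0: f\in\I(c\varphi)_o\}.$$

\begin{defn} (\cite{ELSV}).
A number $c>0$ is a \emph{jumping coefficient} of $\varphi$ at $o$ if $\I(c\varphi)_o\neq\I(c'\varphi)_o$ for all $c'\in[0,c)$. We write $\Jump(\varphi;o)$ for the set of these numbers.
\end{defn}

Since $\cO_o$ is Noetherian, $\Jump(\varphi;o)$ is well-ordered. By the strong openness theorem of Guan and Zhou \cite{GZ}, it is the closure of the set of finite thresholds $c_o^f(\varphi)$.

For analytic singularities, $\Jump(\varphi;o)$ has no cluster point. Guan and Li \cite{GL} constructed a psh function on $\C^n$, $n\geq2$, for which $1$ is a cluster point. An example for graded systems of ideals had appeared in \cite[Example 5.10]{ELSV}. Kim and Seo \cite{KS} converted that example into a psh function, and computed the cluster points of all \emph{toric} psh functions of two variables, i.e., those depending only on $|z_1|,|z_2|$. Seo \cite{Seo} studied toric functions in higher dimensions (see Remark \ref{rem:toric}). It is natural to ask which configurations of jumping coefficients can occur when no symmetry is imposed.

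Write $\N=\{1,2,\dots\}$. For $S\subset\R$, let $S^{(0)}$ be the closure of $S$, and let $S^{(k+1)}$ be the set of cluster points of $S^{(k)}$. Recall that a bounded well-ordered set $S$ satisfies $S^{(k)}=\emptyset$ if and only if its order type is less than $\omega^k$. Our first result is the following:

\begin{thm}\label{main}
Let $n\geq2$ and $S\subset(0,+\infty)$. The following statements are equivalent.

$(1)$ $S\subset\Jump(\varphi;o)$ for some psh function $\varphi$ near $o\in\C^n$.

$(2)$ $S$ is well-ordered, and there is a finite or infinite sequence of positive numbers $\lambda_j$ such that
$$\sum_j\lambda_j<\infty\quad\mbox{and}\quad S^{(n-1)}\subset\bigcup_j\lambda_j^{-1}\N.$$

$(3)$ There are a psh function $\varphi$ on $\C^n$ and polynomials $f_s$ such that $c_o^{f_s}(\varphi)=s$ for every $s\in S$.

If $\varphi$ is as in $(1)$, one can take for the $\lambda_j$ the nonzero generic Lelong numbers of $\varphi$ along the irreducible hypersurface germs through $o$.
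\end{thm}

A set $\bigcup_j\lambda_j^{-1}\N$ as in $(2)$ is locally finite, and every finite set of positive numbers lies in such a set. Hence we obtain

\begin{cor}\label{cor}
Let $n\geq2$. For every psh function $\varphi$ near $o\in\C^n$, we have $\Jump(\varphi;o)^{(n)}=\emptyset$, and $\Jump(\varphi;o)$ has order type at most $\omega^n$. A bounded set of positive numbers consists of jumping coefficients at $o$ of one psh function on $\C^n$ if and only if it is well-ordered of order type less than $\omega^n$.
\end{cor}

The main theorem of \cite{GL} follows by taking for $S$ any one sequence increasing strictly to $1$.

\begin{rem}
The bound $\omega^n$ is an instance of the theory of descending chains of ideals due to Bass \cite{Bass} and Gulliksen \cite{Gul}; Lemma \ref{rank} gives the short argument we need. The main point of Theorem \ref{main} is $(2)\Rightarrow(3)$. Its proof is guided by the description of toric multiplier ideals by Newton convex bodies \cite{Gue,Ras}, but it joins countably many toric models along different hyperplanes.
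\end{rem}

\subsection{Cluster points in dimension two}
Kim and Seo posed the following problem \cite[Question 1.1]{KS}, and answered it affirmatively for toric functions.\\

\textbf{Question.} \emph{If $\Jump(\varphi;o)$ has a cluster point, must the set of its cluster points be infinite, or even unbounded?}\\

Let $C=\{h=0\}$ be an irreducible, possibly singular, curve germ at $o\in\C^2$, with $h$ reduced. Let $\lambda_C$ be the generic Lelong number of $\varphi$ along $C$.

\begin{defn}
We call $\varphi$ \emph{flat along $C$} if $\lambda_C>0$ and for every $a>0$ there is $\delta>0$ such that, near $o$,
\begin{equation}\label{flat}
\varphi\leq\lambda_C\log|h|+\log\big(|z|^a+|h|^\delta\big)+O(1).
\end{equation}
\end{defn}

For instance, the function in \cite{GL} is flat along $\{z_1=0\}$. We will show that flatness accounts for all clustering in dimension two.

\begin{thm}\label{two}
For every psh function $\varphi$ near $o\in\C^2$,
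$$\Jump(\varphi;o)^{(1)}=\bigcup_{C}\lambda_C^{-1}\N,$$
where $C$ runs over the irreducible curve germs along which $\varphi$ is flat. Conversely, every set $\bigcup_j\lambda_j^{-1}\N$ with $\lambda_j>0$ and $\sum_j\lambda_j<\infty$ is equal to $\Jump(\varphi;o)^{(1)}$ for some psh function $\varphi$ near $o\in\C^2$.
\end{thm}

Thus every positive integer multiple of a cluster point is a cluster point, and the Question has an affirmative answer for $n=2$. The toric case of Theorem \ref{two}, where at most two progressions occur, is \cite[Theorem 5.7]{KS}, stated there in terms of Newton convex bodies.

\subsection{Cluster points in higher dimensions}
The next formula shows that Corollary \ref{cor} is sharp, and that Theorem \ref{two} is special to dimension two.

\begin{thm}\label{formula}
Let $\psi<0$ be a psh function near $o'\in\C^{n-1}$ with Lelong number $\nu(\psi,o')>0$. Then
$$\varphi(z,w)=-\Big(\sqrt{-\psi(z)}+\sqrt{-\log|w|}\Big)^2$$
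is psh near $o=(o',0)\in\C^n$, and $\Jump(\varphi;o)$ is the closure of
$$\big\{(a^{-1}+k^{-1})^{-1}: a\in\Jump(\psi;o'),\ k\in\N\big\}.$$
\end{thm}

\begin{rem}\label{rem:toric}
$(1)$ By induction, for the toric function $\varphi_n=-\big(\sum_{i=1}^n\sqrt{-\log|z_i|}\big)^2$ the set $\Jump(\varphi_n;o)$ is the closure of
$$\big\{(k_1^{-1}+\dots+k_n^{-1})^{-1}:k_1,\dots,k_n\in\N\big\}.$$
For $n=2$ this is the set in \cite[Example 5.10]{ELSV}. Letting $k_n,\dots,k_2$ tend to infinity in turn, we get $\N\subset\Jump(\varphi_n;o)^{(n-1)}$. So the order type is exactly $\omega^n$.

$(2)$ For $n\geq3$, the numbers $k_1k_2/(k_1+k_2)$ are cluster points of $\Jump(\varphi_n;o)$, and they accumulate at every positive integer. Hence the assertion in \cite[Theorem 1.1]{Seo} (arXiv version), that the cluster points of a toric function form a discrete set, fails for $n\geq3$. It is correct for $n=2$.

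$(3)$ For $\psi=\log|z_1^2+z_2^3|$ one has $\Jump(\psi;o')=\N\cup(\N-\frac16)$ (see \cite{ELSV}). The corresponding $\varphi$ near $o\in\C^3$ then has $\Jump(\varphi;o)^{(1)}=\N\cup(\N-\frac16)$. So $\frac56$ is a cluster point while $\frac53$ is not. We do not settle the Question for $n\geq3$.
\end{rem}

\section{Some known results}
We will use two forms of the $L^2$ extension theorem, together with the theorems of Skoda and Siu on Lelong numbers.

\begin{thm} \emph{(\cite{OT}, \cite{Man}; see \cite{De10}).}\label{OT}
Let $\Omega\subset\C^n$ be a bounded pseudoconvex domain and let $\varphi$ be psh on $\Omega$.

$(1)$ If $\varphi(z)>-\infty$, there is $G\in\cO(\Omega)$ with $|G(z)|=e^{\varphi(z)}$ and $\int_\Omega|G|^2e^{-2\varphi}\leq C_\Omega$, where $C_\Omega$ depends only on $\Omega$.

$(2)$ Let $h\in\cO(\Omega)$ satisfy $|h|<e^{-1}$, and $dh\neq0$ at every point of $Y=\{h=0\}$. Every $f\in\cO(Y)$ with $\int_Y|f|^2|dh|^{-2}e^{-2\varphi}<\infty$ has an extension $F\in\cO(\Omega)$ with
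$$\int_\Omega|F|^2|h|^{-2}(\log|h|)^{-2}e^{-2\varphi}<\infty.$$
\end{thm}

\begin{thm} \emph{(\cite{Sk}, \cite{Siu}; see \cite{De10}).}\label{SS}
Let $\varphi$ be a psh function.

$(1)$ If $\nu(\varphi,x)<1$, then $e^{-2\varphi}$ is integrable near $x$.

$(2)$ Let $D$ be an irreducible hypersurface with reduced equation $h$, and let $\lambda_D=\min_{x\in D}\nu(\varphi,x)$ be the generic Lelong number. Then $\mathbf{1}_D\,dd^c\varphi=\lambda_D[D]$. The function $\varphi-\lambda_D\log|h|$ extends to a psh function, whose Lelong number vanishes on $D$ outside a countable union of proper analytic subsets.
\end{thm}

Below, $D$ denotes an irreducible hypersurface germ at $o$. For an ideal $I\subset\cO_o$, $\ord_DI$ is the least order of vanishing along $D$ of an element of $I$. The following consequence of Theorem \ref{SS} is standard.

\begin{lem}\label{div}
We have $\sum_D\lambda_D\leq\nu(\varphi,o)$, and $\ord_D\I(c\varphi)_o=\lfloor c\lambda_D\rfloor$ for all $c\geq0$.
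\end{lem}

\begin{proof}
For finitely many distinct germs $D_i=\{h_i=0\}$, the function $\varphi-\sum\lambda_{D_i}\log|h_i|$ is psh near $o$. This gives the first claim.

Put $\psi=\varphi-\lambda_D\log|h|$. Take a smooth point $x\in D$ close to $o$ with $\nu(\psi,x)=0$. Near $x$, the function $\psi$ is bounded above and every power of $e^{-\psi}$ is integrable. By H\"older's inequality, $\I(c\varphi)_x=(h^{\lfloor c\lambda_D\rfloor})$. By coherence, generators of $\I(c\varphi)_o$ also generate $\I(c\varphi)_x$, and the second claim follows.
\end{proof}

For the proof of Theorem \ref{main}, we need three more lemmas. We give the zero module dimension $-1$.

\begin{lem}\label{rank}
Let $0\leq a<b$ and $d\geq-1$. If the $\cO_o$-module $M=\I(a\varphi)_o/\I(b\varphi)_o$ has dimension at most $d$, then $J=\Jump(\varphi;o)\cap(a,b]$ satisfies $J^{(d+1)}=\emptyset$.
\end{lem}

\begin{proof}
We use induction on $d$, the case $d=-1$ being clear. The support of $M$ contains only finitely many primes $\mathfrak p$ with $\dim\cO_o/\mathfrak p=d$, and $M_{\mathfrak p}$ has finite length for each of them. For $t\in[a,b]$, let $\ell(t)$ be the sum of the lengths of $(\I(t\varphi)_o/\I(b\varphi)_o)_{\mathfrak p}$ over these primes. Then $\ell$ is nonincreasing and takes finitely many values.

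Given $c\in(a,b]$, choose $a'\in[a,c)$ such that $\ell$ is constant on $[a',c)$. For $b'\in(a',c)$, the subquotient $\I(a'\varphi)_o/\I(b'\varphi)_o$ of $M$ vanishes at all these primes, so it has dimension at most $d-1$. By induction, $J^{(d)}\cap(a',c)=\emptyset$. As $J$ is well-ordered, it does not accumulate at any point from the right. Thus neither $c$ nor $a$ lies in $J^{(d+1)}$.
\end{proof}

For $d\geq0$, call $U\subset\R$ \emph{$d$-admissible} if it is nonempty, bounded, well-ordered of order type at most $\omega^d$, and contains none of its cluster points. The next lemma realizes such a set among the values of a concave function at lattice points.

\begin{lem}\label{interp}
Let $U$ be $d$-admissible and let $\eta,L>0$. There are $A_u\in\N^d$ and $\sigma_u\in(0,\eta]^d$ $(u\in U)$ such that the numbers $\rho_u=u-\langle\sigma_u,A_u\rangle$ satisfy
\begin{equation}\label{supp}
\rho_u\geq\min U-\eta,\qquad \rho_u+\langle\sigma_u,A_v\rangle\geq v\qquad(u,v\in U).
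\end{equation}
If $d\geq1$, the first coordinate of every $A_u$ can be taken larger than $L$.
\end{lem}

\begin{proof}
If $d=0$, then $U$ is a point and there is nothing to prove. Let $d\geq1$. Cut $U$ into a finite or infinite sequence of consecutive $(d-1)$-admissible blocks $U_1<U_2<\cdots$, and put $m_i=\min U_i$. Since $m_i$ is not a cluster point of $U$, we have $\sup U_{i-1}<m_i$ for $i\geq2$. Choose $\eta_i\in(0,\eta/2]$ such that $m_i-2\eta_i\geq\sup U_{i-1}$ for $i\geq2$. Let $A'_u,\sigma'_u,\rho'_u$ $(u\in U_i)$ be given by the induction hypothesis for $U_i$ and $\eta_i$.

Choose integers $L<a_1<a_2<\cdots$ successively so that, with $\tau_i=\eta_i/a_i$,
$$m_i-2\eta_i+\tau_ia_{i+1}\geq\sup U.$$
For $u\in U_i$, set $A_u=(a_i,A'_u)$ and $\sigma_u=(\tau_i,\sigma'_u)$. Then
$$\rho_u=\rho'_u-\eta_i\geq m_i-2\eta_i\geq\min U-\eta.$$
Let $v\in U_j$. If $j=i$, then $\rho_u+\langle\sigma_u,A_v\rangle=\rho'_u+\langle\sigma'_u,A'_v\rangle\geq v$. If $j<i$, then already $\rho_u\geq\sup U_{i-1}\geq v$. If $j>i$, then $\rho_u+\langle\sigma_u,A_v\rangle\geq\rho_u+\tau_ia_{i+1}\geq\sup U$.
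\end{proof}

\begin{lem}\label{split}
Let $n\geq2$, and let $S\neq\emptyset$ satisfy $(2)$ of Theorem \ref{main}. There are countably many $(n-1)$-admissible sets $U_j\subset(0,+\infty)$ such that
$$\sum_j\frac1{\min U_j}<\infty\quad\mbox{and}\quad S\subset\bigcup_j\{ku:k\in\N,\ u\in U_j\}.$$
\end{lem}

\begin{proof}
Index the $\lambda_j$ by integers $j\geq1$, and put $\lambda_0=1$. The set $T=S^{(n-1)}$ is locally finite. For each $c\in T$, fix a representation $c=k(c)/\lambda_{j(c)}$ with $j(c)\geq1$. Fix also $0<\delta_c\leq\min\{1,c/2\}$ with $[c-\delta_c,c)\cap T=\emptyset$. Put $I_c=(c-\delta_c,c)$ and $S_0=S\setminus\bigcup_{c\in T}I_c$. As $S$ is well-ordered, no point of $T$ is a cluster point of $S_0$. Since $n\geq2$ and $S_0^{(n-1)}\subset T$, we get $S_0^{(n-1)}=\emptyset$. Define
$$V_0=\bigcup_{k\in\N}\frac1k\big(S_0\cap[k-1,k)\big),\qquad V_j=\bigcup_{c\in T,\ j(c)=j}\frac1{k(c)}(S\cap I_c)\quad(j\geq1).$$
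Every element of $S$ is an integer multiple of an element of some $V_j$. Moreover $V_0\subset[\min\{\min S,\frac12\},1)$, and $V_j\subset(\frac1{2\lambda_j},\frac1{\lambda_j})$ for $j\geq1$.

Fix $j\geq0$ and $b<1/\lambda_j$. The piece of $V_j$ with denominator $k$ lies in $[1/\lambda_j-1/k,1/\lambda_j)$, so only finitely many pieces meet $(0,b]$. The part of each piece in $(0,b]$ is well-ordered and has empty $(n-1)$-th derived set, by the choice of $\delta_c$ and because $S_0^{(n-1)}=\emptyset$. Hence $V_j\cap(0,b]$ is well-ordered of order type less than $\omega^{n-1}$. It follows that $V_j$ is well-ordered of order type at most $\omega^{n-1}$, and that $V_j\cap V_j^{(n-1)}=\emptyset$.

Thus $V_j$ is the union of the sets $V_j\cap(V_j^{(i)}\setminus V_j^{(i+1)})$, $0\leq i\leq n-2$. None of these sets contains one of its own cluster points. The nonempty ones form the required family, because $\sum\lambda_j<\infty$.
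\end{proof}

The last lemma is the key to Theorem \ref{two}. Steps 1 and 2 of its proof follow the pattern of Demailly's approximation theorem (see \cite{De10}, \cite{DK}). Extending a power of a coordinate from the curve and then removing the error term is an idea from the proof of \cite[Theorem 1.3]{GL}.

\begin{lem}\label{key}
Let $\varphi$ be psh near $o\in\C^2$, and let $C$ be an irreducible curve germ with $\lambda=\lambda_C>0$. Let $k\in\N$ and $c=k/\lambda$. Then $\varphi$ is not flat along $C$ if and only if there is $f\in\bigcap_{c'<c}\I(c'\varphi)_o$ with $\ord_Cf=k-1$.
\end{lem}

\begin{proof}
Choose coordinates in which $C$ has an injective parametrization $\gamma(y)=(y^r,\gamma_2(y))$ and the equation $h(z)=\prod_{y^r=z_1}(z_2-\gamma_2(y))$. Put $\psi=\varphi-\lambda\log|h|$. For $0<\eta<1$ and $c'=(k-\eta)/\lambda$, we have
\begin{equation}\label{red}
|h^{k-1}g|^2e^{-2c'\varphi}=|g|^2|h|^{-2(1-\eta)}e^{-2c'\psi}.
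\end{equation}

Suppose first that $\varphi$ is flat along $C$. Let $f=h^{k-1}g$ with $q=\ord_0(g\circ\gamma)<\infty$. Choose $a$ with $ac>q+r$, then $\delta$ as in \eqref{flat}, then an integer $N>\max\{q,a/\delta\}$. The map $\pi(x,y)=(y^r,\gamma_2(y)+x)$ is finite, and its Jacobian has modulus $r|y|^{r-1}$. On $W=\{|x|<|y|^N,\ |y|<\varepsilon\}$, with $\varepsilon$ small, we have
$$|h\circ\pi|\lesssim|x|,\qquad|g\circ\pi|\gtrsim|y|^q,\qquad e^{\psi\circ\pi}\lesssim|y|^a.$$
So the integral of \eqref{red} over $\pi(W)$ is at least a positive multiple of
$$\int_W|x|^{-2(1-\eta)}|y|^{2(q+r-1-ac')}={\rm const}\cdot\int_{|y|<\varepsilon}|y|^{2(q+r-1+N\eta-ac')}.$$
For small $\eta$ we have $q+r+N\eta\leq ac'$, and this diverges for every $\varepsilon$. Hence $f\notin\I(c'\varphi)_o$.

Suppose now that $\varphi$ is not flat along $C$. Then there is $a\in\N$ for which \eqref{flat} fails for every $\delta$. Put $K=ra$.

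\emph{Step 1. For each $m\in\N$, there is $g_m\in\I(m\psi)_o$ with $\ord_0(g_m\circ\gamma)<Km$.}

Assume that this fails for some $m$. Fix a small ball $B$ centered at $o$ on which $\psi$ is bounded above. For $z$ near $o$ with $\psi(z)>-\infty$, Theorem \ref{OT} $(1)$ gives $G\in\cO(B)$ with $|G(z)|=e^{m\psi(z)}$ and $\int_B|G|^2e^{-2m\psi}\leq C_B$. On a smaller ball, $G$ and $dG$ are bounded independently of $z$. As $G\in\I(m\psi)_o$, our assumption and the Schwarz lemma give $|G(\gamma(y))|\lesssim|y|^{Km}$, again uniformly in $z$. Some root $y$ of $y^r=z_1$ satisfies $|z_2-\gamma_2(y)|\leq|h(z)|^{1/r}$. Therefore
$$e^{m\psi(z)}=|G(z)|\lesssim|z_1|^{am}+|h(z)|^{1/r}.$$
This gives \eqref{flat} with $\delta=1/(rm)$, a contradiction.

\emph{Step 2.} Let $\kappa$ be the vanishing order of $(dh)\circ\gamma$ at $0$, and fix an integer $q\geq2cK+\kappa$. \emph{For every $\eta\in(0,1)$, there is $F\in\cO_o$ with $F=z_1^q$ on $C$ and $h^{k-1}F\in\I(c'\varphi)_o$.}

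Choose $m>2c$ so large that $p=m/(m-c')$ satisfies $\beta:=p(1-\eta)<1$. Put $\sigma=pc'/m$. Since $p<2$, we have $\sigma\ord_0(g_m\circ\gamma)\leq2cK$. Hence, on a sufficiently small ball $B$,
$$\int_{C\cap B}|z_1|^{2q}|dh|^{-2}|g_m|^{-2\sigma}<\infty.$$
Apply Theorem \ref{OT} $(2)$ on $B\setminus\{z_1=0\}$, where $C$ is smooth, with the weight $\sigma\log|g_m|$. Since $\beta<1$, we get an extension $F$ of $z_1^q|_C$ with
$$\int_B|F|^2|h|^{-2\beta}|g_m|^{-2\sigma}<\infty.$$
In particular $F$ is square integrable, so it extends holomorphically to $B$. Now write
$$|F|^2|h|^{-2(1-\eta)}e^{-2c'\psi}=\Big(|F|^2|h|^{-2(1-\eta)}|g_m|^{-2c'/m}\Big)\Big(|g_m|^2e^{-2m\psi}\Big)^{c'/m}.$$
Near $o$, the first factor is in $L^p$, because $F$ is bounded there, and the second is in $L^{m/c'}$. As $1/p+c'/m=1$, H\"older's inequality and \eqref{red} prove the claim.

\emph{Step 3.} By Lemma \ref{div}, there is an element $h^kg_0\in\I(c\varphi)_o$ with $\ord_Cg_0=0$. Put $f=h^{k-1}g_0z_1^q$. Then $\ord_Cf=k-1$, and $f$ does not depend on $\eta$. Writing $F=z_1^q+hH$ in Step 2, we find
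$$f=g_0\cdot h^{k-1}F-H\cdot h^kg_0\in\I(c'\varphi)_o.$$
Since $\eta$ is arbitrarily small, $f\in\I(c'\varphi)_o$ for all $c'<c$.
\end{proof}

\section{Proof of main results}

\noindent\textbf{\emph{Proof of Theorem} \ref{main}.}
The implication $(3)\Rightarrow(1)$ follows from strong openness.

$(1)\Rightarrow(2)$. By Lemma \ref{div}, the nonzero $\lambda_D$ form a summable family, so $\Sigma=\bigcup_{\lambda_D>0}\lambda_D^{-1}\N$ is locally finite. Let $c>0$ with $c\notin\Sigma$, and choose $a\in(0,c)$ with $(a,c]\cap\Sigma=\emptyset$. By Lemma \ref{div}, the ideals $\I(a\varphi)_o$ and $\I(c\varphi)_o$ are nonzero and have the same order along every $D$. They therefore have the same localization at every prime of height at most one, and their quotient has dimension at most $n-2$. By Lemma \ref{rank} and well-ordering, $c\notin\Jump(\varphi;o)^{(n-1)}$. Thus $S^{(n-1)}\subset\Sigma$.

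$(2)\Rightarrow(3)$. We may assume $S\neq\emptyset$.

\emph{Step 1. Construction of $\varphi$.} Let $(U_j)$ be the family given by Lemma \ref{split}. Choose distinct $t_j\in\C$ with $|t_j|\leq1/4$, and put
$$l_j=z_1-t_jz_2,\qquad\Lambda_j=\frac2{\min U_j},\qquad\mu_j=\sum_{i\neq j}\Lambda_i<\infty.$$
Apply Lemma \ref{interp} to each $U_j$, with $d=n-1$, $\eta=1/\Lambda_j$ and $L>\mu_j\sup U_j$. We index the coordinates of $A_u$ and $\sigma_u$ by $m=2,\dots,n$, and suppress their dependence on $j$. For $u\in U_j$, we have
\begin{equation}\label{size}
\rho_u\geq1/\Lambda_j\geq\sigma_{u,2},\qquad A_{u,2}>u\mu_j.
\end{equation}
Define
$$g_{j,u}=\frac1u\log|l_j|+\Big(\frac{A_{u,2}}u-\mu_j\Big)\log|z_2|+\sum_{m=3}^n\frac{A_{u,m}}u\log|z_m|+\sum_{i\neq j}\Lambda_i\log|l_i|.$$
All coefficients are positive. The functions $\log|l_i|$ are locally uniformly bounded above and bounded in $L^1_{\rm loc}$, so $g_{j,u}$ is psh on $\C^n$.

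Enumerate these countably many functions as $g_1,g_2,\dots$. Choose constants $C_p\geq0$ with $g_p\leq C_p$ on $\{|z|<p\}$. The upper semicontinuous regularization
$$\varphi=\Big(\sup_p\,(g_p-C_p)\Big)^*$$
is then psh on $\C^n$.

Fix $j$, $u\in U_j$ and $k\in\N$, and put $s=ku$. It suffices to find a polynomial $f$ with $c_o^f(\varphi)=s$. Write $A,\sigma,\rho$ for $A_u,\sigma_u,\rho_u$. For $i\neq j$ put $N_i=\lfloor s\Lambda_i\rfloor$, and let $N=\sum_{i\neq j}N_i$. By \eqref{size}, $N\leq s\mu_j<kA_2$. Hence
$$f=l_j^{k-1}\,z_2^{kA_2-1-N}\prod_{m=3}^nz_m^{kA_m-1}\prod_{i\neq j}l_i^{N_i}$$
is a polynomial.

\emph{Step 2. $c_o^f(\varphi)\leq s$.} For $0<r<1$, consider the polydisc
$$P_r=\big\{|l_j|<r^\rho/2,\ \ |z_m|<r^{\sigma_m}\ (2\leq m\leq n)\big\}$$
in the coordinates $(l_j,z_2,\dots,z_n)$. Since $l_i=l_j+(t_j-t_i)z_2$ and $\rho\geq\sigma_2$, we have $|l_i|<r^{\sigma_2}<1$ on $P_r$ for all $i$. For $v\in U_j$, it follows from \eqref{supp} that
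$$g_{j,v}\leq\frac{\rho+\langle\sigma,A_v\rangle}{v}\log r\leq\log r\quad\mbox{on }P_r.$$
For $i\neq j$ and $v\in U_i$, all terms of $g_{i,v}$ are negative on $P_r$. So \eqref{size} gives
$$g_{i,v}\leq\Lambda_j\log|l_j|\leq\Lambda_j\rho\log r\leq\log r\quad\mbox{on }P_r.$$
As $P_r$ is open, $\varphi\leq\log r$ on $P_r$.

In the expansion of $f$ in the coordinates $(l_j,z_2,\dots,z_n)$, the monomial $l_j^{k-1}\prod_{m\geq2}z_m^{kA_m-1}$ has coefficient $\prod_{i\neq j}(t_j-t_i)^{N_i}\neq0$. Distinct monomials are orthogonal on $P_r$, and $k(\rho+\langle\sigma,A\rangle)=s$. Therefore
$$\int_{P_r}|f|^2e^{-2s\varphi}\geq r^{-2s}\int_{P_r}|f|^2\geq\varepsilon_0$$
with $\varepsilon_0>0$ independent of $r$. Since $P_r$ shrinks to $o$ as $r\to0$, the function $|f|^2e^{-2s\varphi}$ is not integrable near $o$.

\emph{Step 3. $c_o^f(\varphi)\geq s$.} Put $e_j=1$, and $e_i=s\Lambda_i-N_i\in[0,1)$ for $i\neq j$. Then $\sum_ie_i<\infty$, and
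$$H:=|f|e^{-sg_{j,u}}=\frac1{|l_jz_2\cdots z_n|}\prod_{i\neq j}\Big|\frac{z_2}{l_i}\Big|^{e_i}.$$
Let $0<\theta<1$. Since $\varphi\geq g_{j,u}-O(1)$, we have $|f|e^{-\theta s\varphi}\lesssim|f|^{1-\theta}H^\theta$. So it is enough to show that $H^{2\theta}$ is integrable on the unit polydisc $\Delta^n$.

Substituting $z_1=\zeta z_2$, we get
$$H=|z_2|^{-2}|z_3\cdots z_n|^{-1}e^{-\chi(\zeta)},\qquad\chi(\zeta)=\sum_ie_i\log|\zeta-t_i|.$$
The $t_i$ are distinct, so the subharmonic function $\chi$ has Lelong number at most $1$ at every point. By Theorem \ref{SS} $(1)$, $e^{-2\theta\chi}$ is locally integrable on $\C$. Moreover $e^{-\chi(\zeta)}\leq2/|\zeta|$ for $|\zeta|\geq2$. Hence $\int_{|\zeta|<R}e^{-2\theta\chi}\lesssim R^{2-2\theta}$ for $R\geq1$, and
$$\int_{\Delta^n}H^{2\theta}\lesssim\int_{|z_2|<1}|z_2|^{2-4\theta}\int_{|\zeta|<1/|z_2|}e^{-2\theta\chi}\lesssim\int_{|z_2|<1}|z_2|^{-2\theta}<\infty.$$
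Thus $c_o^f(\varphi)=s$.
\hfill $\Box$\\

\noindent\textbf{\emph{Proof of Theorem} \ref{two}.}
Fix $c>0$. By Lemma \ref{div}, only finitely many irreducible curve germs $C_1,\dots,C_p$ (possibly none) satisfy $k_i:=c\lambda_{C_i}\in\N$. We must show that $c$ is a cluster point if and only if $\varphi$ is flat along some $C_i$.

Choose $b\in(0,c)$ such that $(b,c)$ meets no progression $\lambda_C^{-1}\N$. By Lemma \ref{div}, for $c'\in[b,c)$ we have
\begin{equation}\label{orders}
\ord_{C_i}\I(c'\varphi)_o=k_i-1,\qquad\ord_C\I(c'\varphi)_o=\ord_C\I(c\varphi)_o\quad(C\neq C_1,\dots,C_p).
\end{equation}

Suppose that $c$ is not a cluster point. By strong openness, $\I(c'\varphi)_o$ is independent of $c'$ for $c'<c$ close to $c$. By \eqref{orders}, this ideal contains, for each $i$, an element of order $k_i-1$ along $C_i$. By Lemma \ref{key}, $\varphi$ is flat along no $C_i$.

Suppose conversely that $\varphi$ is flat along no $C_i$. Let $f_i$ be given by Lemma \ref{key} for $C_i$, and put $I=\I(c\varphi)_o+(f_1,\dots,f_p)$. Then
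$$I\subset\I(c'\varphi)_o\subset\I(b\varphi)_o\qquad(b\leq c'<c).$$
By \eqref{orders}, the nonzero ideals $I$ and $\I(b\varphi)_o$ have the same order along every curve germ. As $\dim\cO_o=2$, the module $\I(b\varphi)_o/I$ has finite length. So $(b,c)$ contains only finitely many jumping coefficients, and $c$ is not a cluster point.

For the last assertion, let $\lambda_j>0$ be summable. Put $l_j=z_1-t_jz_2$ with distinct $|t_j|\leq1/4$. On $\{|z_1|,|z_2|<1/2\}$, define
$$\psi_j=-\sqrt{\log|l_j|\cdot\log|z_2|},\qquad\varphi=\sum_j\lambda_j\big(\log|l_j|+\psi_j\big).$$
Each $\psi_j$ is a convex increasing function of $(\log|l_j|,\log|z_2|)$, hence psh. Since $\frac12\log|l_jz_2|\leq\psi_j\leq0$, the series converges in $L^1$ to a psh function.

The Lelong numbers of $\psi_j$ vanish off $o$, so $\sum_j\lambda_jdd^c\psi_j$ has no mass on any curve. Thus $\lambda_C=\lambda_j$ for $C=\{l_j=0\}$, and $\lambda_C=0$ for every other $C$. Given $a>0$, put $\delta=\lambda_j^2/a$. A geometric mean of two positive numbers is at least their minimum, so
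$$\varphi-\lambda_j\log|l_j|\leq\lambda_j\psi_j\leq\max\{a\log|z_2|,\ \delta\log|l_j|\}.$$
Hence $\varphi$ is flat along every $\{l_j=0\}$, and $\Jump(\varphi;o)^{(1)}=\bigcup_j\lambda_j^{-1}\N$.
\hfill $\Box$\\

\noindent\textbf{\emph{Proof of Theorem} \ref{formula}.}
Since $(\sqrt X+\sqrt Y)^2=\min_{0<\theta<1}\big(\frac X\theta+\frac Y{1-\theta}\big)$ for $X,Y>0$, we have
\begin{equation}\label{env}
\varphi=\sup_{0<\theta<1}\Big(\frac{\psi}{\theta}+\frac{\log|w|}{1-\theta}\Big).
\end{equation}
So $\varphi$ is a convex increasing function of $(\psi,\log|w|)$, and is psh.

As $\varphi$ is invariant under rotations of $w$, Parseval's identity shows that if $\sum_kf_k(z)w^{k-1}$ belongs to $\I(c\varphi)_o$, then so does each of its terms. By Krull's intersection theorem, $\I(c\varphi)_o$ is generated by elements of the form $f(z)w^{k-1}$. Hence $\Jump(\varphi;o)$ is the closure of the set of finite thresholds of such elements.

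Let $f\neq0$ and $a=c_{o'}^f(\psi)$. This number is finite because $\nu(\psi,o')>0$. It remains to show that $fw^{k-1}$ has threshold $ak/(a+k)$.

Take $\theta=k/(a+k)$ in \eqref{env}. If $c<ak/(a+k)$, then $c/\theta<a$ and $c/(1-\theta)<k$. By Fubini's theorem, $fw^{k-1}\in\I(c\varphi)_o$.

Conversely, let $fw^{k-1}\in\I(c\varphi)_o$, and put $\tau=a/k$. On the set $\{|w|<e^{\tau^2\psi(z)}\}$ we have $\varphi\leq(1+\tau)^2\psi$, and the radius $e^{\tau^2\psi(z)}$ tends to $0$ as $z\to o'$. Integrating in $w$ over this set, we find that
$$|f|^2e^{-2(c(1+\tau)^2-k\tau^2)\psi}$$
is integrable near $o'$. Therefore $c(1+\tau)^2-k\tau^2\leq a$, which is the inequality $c\leq ak/(a+k)$.
\hfill $\Box$

\begin{thebibliography}{99}

\bibitem{Bass} H. Bass, \emph{Descending chains and the Krull ordinal of commutative Noetherian rings}, J. Pure Appl. Algebra 1 (1971), 347--360.

\bibitem{De10} J.-P. Demailly, \emph{Analytic Methods in Algebraic Geometry}, Higher Education Press, Beijing, 2010.

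\bibitem{DK} J.-P. Demailly and J. Koll\'ar, \emph{Semi-continuity of complex singularity exponents and K\"ahler--Einstein metrics on Fano orbifolds}, Ann. Sci. \'Ecole Norm. Sup. (4) 34 (2001), 525--556.

\bibitem{ELSV} L. Ein, R. Lazarsfeld, K. E. Smith and D. Varolin, \emph{Jumping coefficients of multiplier ideals}, Duke Math. J. 123 (2004), 469--506.

\bibitem{GL} Q. Guan and Z. Li, \emph{Cluster points of jumping coefficients and equisingularties of plurisubharmonic functions}, arXiv:1604.03406.

\bibitem{GZ} Q. Guan and X. Zhou, \emph{A proof of Demailly's strong openness conjecture}, Ann. of Math. (2) 182 (2015), 605--616.

\bibitem{Gue} H. Guenancia, \emph{Toric plurisubharmonic functions and analytic adjoint ideal sheaves}, Math. Z. 271 (2012), 1011--1035.

\bibitem{Gul} T. H. Gulliksen, \emph{A theory of length for Noetherian modules}, J. Pure Appl. Algebra 3 (1973), 159--170.

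\bibitem{KS} D. Kim and H. Seo, \emph{Jumping numbers of analytic multiplier ideals (with an appendix by S\'ebastien Boucksom)}, Ann. Polon. Math. 124 (2020); arXiv:1908.02474.

\bibitem{Man} L. Manivel, \emph{Un th\'eor\`eme de prolongement $L^2$ de sections holomorphes d'un fibr\'e hermitien}, Math. Z. 212 (1993), 107--122.

\bibitem{OT} T. Ohsawa and K. Takegoshi, \emph{On the extension of $L^2$ holomorphic functions}, Math. Z. 195 (1987), 197--204.

\bibitem{Ras} A. Rashkovskii, \emph{Multi-circled singularities, Lelong numbers, and integrability index}, J. Geom. Anal. 23 (2013), 1976--1992.

\bibitem{Seo} H. Seo, \emph{Cluster points of jumping numbers of toric plurisubharmonic functions}, J. Geom. Anal. 31 (2021); arXiv:2008.12597.

\bibitem{Siu} Y.-T. Siu, \emph{Analyticity of sets associated to Lelong numbers and the extension of closed positive currents}, Invent. Math. 27 (1974), 53--156.

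\bibitem{Sk} H. Skoda, \emph{Sous-ensembles analytiques d'ordre fini ou infini dans $\C^n$}, Bull. Soc. Math. France 100 (1972), 353--408.

\end{thebibliography}

\end{document}
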